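# Exact correspondence between the lattice and the continuous Korteweg–de Vries equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice potential KdV equation is known to yield the KdV hierarchy by formal expansion. We prove an exact correspondence, valid at fixed lattice parameters $0<p<q$. Up to gauge, the regular finite-energy lattice solutions are homeomorphic to the potentials $V\in H^{-1}(\mathbb R)$ for which $-\partial^2+V$ has spectrum above $-p^2$. Lattice shifts become Bäcklund transformations, and a nonlinear Parseval identity holds. Along a path in the multidimensional lattice, the lattice data determine the potential if and only if a Müntz-type condition is satisfied. As applications we identify the skew continuum limit exactly with a flow on $H^{-1}$, and prove that the double limit converges to KdV for all $H^{-1}$ data. The exponent $-1$ cannot be lowered.

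## 1 Introduction

The superposition formula for the Bäcklund transformations of KdV [1], read as an equation on $\mathbb Z^2$, is the lattice potential KdV equation (lpKdV)
$$(u_{n,m}-u_{n+1,m+1})(u_{n,m+1}-u_{n+1,m})=p^2-q^2. \tag{1}$$
Conversely, expanding (1) in $1/p$ and $1/q$ gives the KdV hierarchy order by order [2, 3]; see also [4]. Hietarinta's survey [5] explains both directions and concludes that the discrete theory has the same content as the continuous one. The expansions are formal, however. They presuppose a smooth function behind the lattice solution.

Does every lattice solution come from a continuous potential, and from only one? For regular solutions of finite energy we show that it does, and that the potentials which occur fill an explicit open subset of $H^{-1}(\mathbb R)$. This is the largest space $H^s(\mathbb R)$ in which KdV is well posed [6, 7].

The algebra we use is that of the dressing chain [8], and its link with Volterra-type flows is known [9]. Our Parseval identity follows the pattern of Killip and Simon [10]: a step-by-step sum rule combined with semicontinuity. A different exact link between discrete and continuous spectral problems, through point interactions, is used in [11]. Rigorous continuum limits are known for lattices with continuous time, such as the Ablowitz–Ladik [12], Toda and Fermi–Pasta–Ulam [13] lattices. For the double limit we adapt the commuting flow method of Killip and Vişan [6]. To our knowledge Theorems 1–3 below are new.

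## 2 Basic set-up

Functions are real unless stated otherwise. We write $\|\cdot\|$ for the $L^2$ norm, a prime for $\partial=\partial_x$, and $\tau_yV=V(\cdot+y)$.

### 2.1 Solutions on the lattice

Let $0<p<q$. Equation (1) is invariant under the gauge transformations $u_{n,m}\mapsto u_{n,m}+c_1+(-1)^{n+m}c_2$. So are the differences
$$A_{n,m}=u_{n+2,m}-u_{n,m},\qquad Z_{n,m}=u_{n+1,m+1}-u_{n,m}.$$
For the seed solution $pn+qm$ they equal $2p$ and $p+q$. We call $(A_{n,m})_n$ the $m$-th *row*.

A solution is *regular* if all $A_{n,m}$ and $Z_{n,m}$ are positive. It has *finite energy* if its zeroth row lies in $2p+\ell^2$. Let $\mathcal S_{p,q}$ be the set of gauge classes of regular finite-energy solutions, with the $\ell^2$ topology of the zeroth row.

### 2.2 Potentials in the continuum

For $k>0$ define the open set
$$\mathcal P_k=\{V\in H^{-1}(\mathbb R):\ \inf\operatorname{spec}(-\partial^2+V)>-k^2\}$$
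and the Miura map $M_kw=w^2+2kw-w'$. Every $V\in H^{-1}$ lies in $\mathcal P_k$ for large $k$. We use three known facts.

* $M_k$ is a bijection of $L^2(\mathbb R)$ onto $\mathcal P_k$ [14]. By reflection, so is $w\mapsto w^2+2kw+w'$.
* The flow $K_t$ of the KdV equation $V_t=\frac14(V'''-6VV')$ extends from smooth data to a jointly continuous flow on $H^{-1}(\mathbb R)$ [6].
* For $H^\infty$ data, the Gardner equation $w_t=\frac14(w'''-6(w^2+2kw)w')$ has global $H^\infty$ solutions. It conserves $\|w\|$, and both $w^2+2kw\pm w'$ solve KdV (see [14]).

For $\zeta\in L^2$, the operators $2k+\zeta\pm\partial$ have inverses with kernels bounded by $Ce^{-k|x-y|}$, since $|\int_y^x\zeta|\le\|\zeta\|\,|x-y|^{1/2}$. They are therefore isomorphisms $H^1\to L^2$ and, by duality, $L^2\to H^{-1}$, uniformly for bounded $\|\zeta\|$. As
$$M_kw_1-M_kw_2=(2k+w_1+w_2-\partial)(w_1-w_2),$$
the map $M_k$ is a diffeomorphism, bi-Lipschitz on each ball of $L^2$.

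The Bäcklund transformation is the homeomorphism of $\mathcal P_p$ given by
$$B_pV=V+2f_p',\qquad f_p=f_p[V]:=p+M_p^{-1}V.$$
By the three facts and density, $K_t$ preserves $\mathcal P_p$, conserves $\|M_p^{-1}V\|$ and commutes with $B_p$.

### 2.3 The correspondence

**Theorem 1.** *Let $0<p<q$. There is a homeomorphism $\mathcal P_p\to\mathcal S_{p,q}$ which turns $B_p$ and $B_q$ into the shifts in $n$ and $m$. With $V_{n,m}=B_p^nB_q^mV$, it is given by*
$$A_{n,m}=\big(f_p[V_{n,m}]+f_p[V_{n+1,m}]\big)(0), \tag{2}$$
*where the sum in brackets is a continuous function of $x$. For every $m$,*
$$\|M_p^{-1}V\|^2=\sum_{n\in\mathbb Z}\Big(A_{n,m}-2p-2p\log\frac{A_{n,m}}{2p}\Big). \tag{3}$$
*Each positive sequence in $2p+\ell^2$ is the zeroth row of exactly one element of $\mathcal S_{p,q}$.*

In particular, the continuous KdV flow acts on $\mathcal S_{p,q}$ and commutes with both shifts.

Distributions cannot be avoided. For $V=\nu\delta(x)$ the construction below gives $A_{-1,0}=2p+\nu$ and $A_{n,0}=2p$ for $n\ne-1$. For $\nu<0$, positivity of this row says exactly that the eigenvalue $-\nu^2/4$ exceeds $-p^2$.

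Theorem 1 is proved in Section 4.

## 3 Bäcklund transformations

### 3.1 One step

We work with the Miura variable $w$. For $p>0$ and $0\le k\le p$ put
$$\phi_p(\beta)=p\sinh\beta+k(\cosh\beta-1),\qquad \Phi_p(\beta)=\int_0^\beta\phi_p .$$
Then $pe^{-|\beta|}\le d\phi_p/d\beta\le pe^{|\beta|}$. Hence $\Phi_p/p$ is comparable to $\beta^2$ on bounded sets and tends to infinity with $|\beta|$, uniformly in $p$ and $k$. Consider
$$w=\phi_p(\beta)-\tfrac12\beta',\qquad \tilde w=\phi_p(\beta)+\tfrac12\beta'. \tag{4}$$

**Lemma 1.** *Let $J=\mathbb R$ or $\mathbb R_+$. For $w\in L^2(J)$, the first equation in (4) has a unique solution $\beta\in H^1(J)$. Both $\beta(0)$ and $T_pw:=\tilde w$ are weakly sequentially continuous in $w$.*

*On $\mathbb R$, $T_p$ is a norm-preserving bijection with inverse $RT_pR$, where $Rw(x)=w(-x)$. On $\mathbb R_+$, the map $w\mapsto(\beta(0),\tilde w)$ is a bijection onto $\mathbb R\times L^2(\mathbb R_+)$, and*
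$$\|w\|^2=2\Phi_p(\beta(0))+\|\tilde w\|^2. \tag{5}$$

*Proof.* Since $\phi_p$ increases, the distance between two solutions is nondecreasing in $x$. It tends to zero at $+\infty$, which gives uniqueness. Squaring the equation gives
$$\int_x^\infty w^2=\Phi_p(\beta(x))+\int_x^\infty\big(\phi_p(\beta)^2+\tfrac14\beta'^2\big). \tag{6}$$
This bounds $\beta$ in $L^\infty$, and then in $H^1$.

For existence, cut $w$ off at $x=N$, solve backwards from $\beta(N)=0$, and take a weak limit as $N\to\infty$. Bounded sequences in $H^1$ have locally uniformly convergent subsequences, so the equation passes to the limit. The same compactness, together with uniqueness, proves weak continuity.

The norm identities follow from $\tilde w^2-w^2=2\partial\,\Phi_p(\beta)$. Reflection exchanges the two equations (4), which gives the inverse on $\mathbb R$.

Finally, given $\beta(0)$ and $\tilde w\in L^2(\mathbb R_+)$, solve the second equation forwards. The identity
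$$\Phi_p(\beta(0))+\int_0^x\tilde w^2=\Phi_p(\beta(x))+\int_0^x\big(\phi_p(\beta)^2+\tfrac14\beta'^2\big)$$
shows that the unique solution is global and lies in $H^1$. ∎

For bounded $\|w\|$ and $p$ bounded away from zero, (6) also gives
$$\|\beta\|_\infty=O(p^{-1/2}),\qquad \|\beta\|=O(p^{-1}). \tag{7}$$

Put $h=k+w$, $\tilde h=k+\tilde w$, $X=(p+k)e^\beta$ and $a=p^2-k^2$. Then (4) reads
$$\tilde h+h=X-a/X,\qquad \tilde h-h=X'/X. \tag{8}$$
Thus $X$ is the unique positive solution in $p+k+H^1$ of $X'=X^2-2hX-a$.

By (8), the function $f=h+a/X=X-\tilde h$ lies in $p+L^2$ and satisfies
$$f^2-f'=h^2-h'+a,\qquad f^2+f'=\tilde h^2-\tilde h'+a.$$
For $0<k\le p$ this means
$$f_p[M_kw]=h+a/X=X-\tilde h,\qquad B_pM_k=M_kT_p. \tag{9}$$

### 3.2 Commuting transformations

We need the classical permutability theorem for $L^2$ data, including the absence of singularities. Let $q\ne p$, with $q\ge k$ and $q>0$. Put $\lambda=q^2-k^2$, and let $Y$ be the analogue of $X$ for the parameter $q$. A tilde marks quantities built from $\tilde w=T_pw$.

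**Lemma 2.** *The functions $D=X-Y$ and $E=a/X-\lambda/Y$ have the sign of $p-q$ everywhere, and*
$$\tilde Y=\frac{YE}{D},\qquad \tilde Y+\frac aX=\frac{a-\lambda}{D},\qquad X+\frac{\lambda}{\tilde Y}=\frac{a-\lambda}{E}. \tag{10}$$
*Moreover $T_pT_q=T_qT_p$.*

*Proof.* The Riccati equations for $X$ and $Y$ give
$$D'=(X+Y-2h)D-(a-\lambda),\qquad E'=\Big(\frac aX+\frac\lambda Y+2h\Big)E-(a-\lambda). \tag{11}$$
Each coefficient $\gamma$ in brackets lies in $p+q+L^2$. So the only bounded solution is $(a-\lambda)\int_x^\infty\exp(-\int_x^y\gamma)\,dy$, which proves the sign statement.

Hence $W=YE/D$ is positive and lies in $q+k+H^1$. Clearing denominators shows that $W$ satisfies the last two identities in (10). By these and (11),
$$\frac{W'}{W}=2h+\frac aX-X+(a-\lambda)\Big(\frac1D-\frac1E\Big)=W-\frac\lambda W-2\tilde h .$$
So $W=\tilde Y$ by uniqueness. Finally,
$$k+T_qT_pw=\tilde Y-\lambda/\tilde Y-\tilde h=h+(a-\lambda)(1/D-1/E),$$
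which is symmetric in $p$ and $q$. ∎

Let $k>0$. By (9), the maps $B_p$ with $p\ge k$ are commuting bijections of $\mathcal P_k$. By (9) and (10),
$$f_p-f_q=E,\qquad f_p+\tilde f_q=Z:=\frac{p^2-q^2}{E}>0. \tag{12}$$
Equation (11) gives $Z'/Z=\tilde f_q-f_q$, and therefore
$$(\tilde f_q-q)^2-(f_q-q)^2=\Big(Z-\frac{p^2-q^2}{Z}-2q\Big)\frac{Z'}{Z}.$$
The right side integrates to zero because $Z\to p+q$ at both ends. Thus
$$\|M_\kappa^{-1}B_pV\|=\|M_\kappa^{-1}V\|\qquad(V\in\mathcal P_k,\quad p,\kappa\ge k). \tag{13}$$
The case $\kappa=p$ is Lemma 1 with $k=p$.

## 4 From continuous to discrete and back

### 4.1 Data along a path

A monotone path in the multidimensional lattice is described by its sequence of parameters $p_n$. A straight line has $p_n=p$, and a staircase alternates between $p$ and $q$.

Fix $k\ge0$ and $(p_n)_{n\in\mathbb Z}$ with $p_n\ge k$ and $\inf p_n>0$. Starting from $w_0=w\in L^2(\mathbb R)$, define $w_{n+1}=T_{p_n}w_n$ for all $n\in\mathbb Z$. Let $\beta_n$ be the function in (4) linking $w_n$ to $w_{n+1}$. We call $b_n=\beta_n(0)$ the *samples* of $w$.

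**Theorem 2.** *The map $w\mapsto(b_n)$ takes $L^2(\mathbb R)$ onto the Hilbert space $\{b:\sum p_nb_n^2<\infty\}$. It is one-to-one if and only if*
$$\sum_{n\ge0}\frac1{p_n}=\sum_{n<0}\frac1{p_n}=\infty .$$
*In that case it is a homeomorphism, and*
$$\|w\|^2=2\sum_{n\in\mathbb Z}\Phi_{p_n}(b_n). \tag{14}$$

For constant $p_n$, the linearization at $w=0$ is the expansion in Laguerre functions. The case $k=0$ belongs to the lattice potential modified KdV equation, which is the first identity in (10) written for a variable $v$ with $\tilde v/v=e^\beta$.

*Proof.* The samples with $n\ge0$ depend only on $w|_{\mathbb R_+}$. Those with $n<0$ arise in the same way from $(Rw)|_{\mathbb R_+}$. So it suffices to treat $L^2(\mathbb R_+)$ and $n\ge0$.

**Surjectivity.** Iterating (5) gives
$$2\sum_{n\ge0}\Phi_{p_n}(b_n)\le\|w\|^2. \tag{15}$$
The left side is finite exactly when $\sum p_nb_n^2<\infty$.

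Given such a sequence, set $w_N=0$ and use Lemma 1 to descend to a function $w^{(N)}$ with samples $b_0,\dots,b_{N-1},0,0,\dots$. Its squared norm is $2\sum_{n<N}\Phi_{p_n}(b_n)$. By weak continuity, a weak limit point $w$ has all the prescribed samples, and
$$\|w\|^2\le2\sum_{n\ge0}\Phi_{p_n}(b_n). \tag{16}$$

**Injectivity when $\sum1/p_n=\infty$.** Put $\mu(x)=\exp(2\int_0^xh)$. The equation $(\mu y')'=\lambda\mu y$ describes a Krein string with length coordinate $\int_0^x\mu^{-1}$ and mass $\int_0^x\mu$. The string has density $\mu^2$, so it determines $x$, $\mu$ and $w$.

For $\lambda>0$ the positive decreasing solution $y$ is unique up to a factor. Indeed, integration by parts shows that such a solution has $\int\mu(y^2+y'^2)<\infty$. The constant Wronskian $\mu(y_1y_2'-y_2y_1')$ of two of them is then integrable, hence zero. Put $\Gamma(\lambda)=-y(0)/y'(0)$. We use the following results of Krein and Kac [15].

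* $\Gamma(\lambda)=\int_{[0,\infty)}d\sigma(s)/(s+\lambda)$ for a positive measure $\sigma$, and $\Gamma$ determines the string.
* If $\sup_x\int_0^x\mu\int_x^\infty\mu^{-1}<\infty$, then $\sigma$ is supported in $[d,\infty)$ for some $d>0$.

For $k>0$ this supremum is at most $\int_0^\infty te^{-2kt+2\|w\|\sqrt t}\,dt<\infty$. For $k=0$ we take $d=0$.

Let $Y$ be as in Section 3.2, with $w$ extended by zero. Then $y=\exp(-\int_0^xY)$ is a positive decreasing solution, so $Y(0)=1/\Gamma(\lambda)$. Write $Y_n(\lambda)=1/\Gamma(\lambda)$ for the string of $w_n$, and put $a_n=p_n^2-k^2$ and $X_n=(p_n+k)e^{b_n}$. The second identity in (10) becomes
$$Y_n(\lambda)=X_n+\frac{\lambda-a_n}{Y_{n+1}(\lambda)+a_n/X_n}.$$
Each $Y_n$ is analytic and positive on a real neighbourhood of every $a_j$. This includes $a_j=0$, which can occur only if $k>0$.

Suppose that $w$ and $w^*$ have the same samples. Then
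$$Y_n-Y_n^*=\frac{(a_n-\lambda)(Y_{n+1}-Y_{n+1}^*)}{(Y_{n+1}+a_n/X_n)(Y_{n+1}^*+a_n/X_n)}.$$
By iteration, $\Gamma-\Gamma^*$ vanishes at $a_0,a_1,\dots$, counted with multiplicity.

Take a common $d$ for the two strings. For $\operatorname{Re}z>0$, the integral representation gives $\operatorname{Re}[z\Gamma(z^2-d)]>0$. Hence
$$G(z)=\frac1{1+z\Gamma(z^2-d)}-\frac1{1+z\Gamma^*(z^2-d)}$$
is bounded and analytic in this half-plane. Its zeros $z_n=\sqrt{a_n+d}$ are bounded away from zero and are $O(p_n)$. So $\sum z_n/(1+z_n^2)=\infty$, and the Blaschke condition forces $G=0$. Thus $\Gamma=\Gamma^*$ and $w=w^*$.

**Parseval identity and continuity.** By injectivity, $w$ equals the function constructed above from its samples. Then (15) and (16) give (14).

If $w^j\to w$ in $L^2$, the samples converge termwise and the sums in (14) converge. The tails of these sums are then uniformly small, so the samples converge in norm. Conversely, if the samples converge in norm, (14) gives $\|w^j\|\to\|w\|$. Every weak limit point of $w^j$ has the samples of $w$ and so equals $w$. Hence $w^j\to w$.

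**Failure of injectivity when $\sum1/p_n<\infty$.** Take $\chi\in C_c^\infty(0,\infty)$ with $\|\chi\|=1$. Put $w_N=\chi$ and descend with zero samples, so that all $\|w_n\|=1$. By (4) and (7),
$$|\langle w_{n+1}-w_n,\chi\rangle|=|\langle\beta_n,\chi'\rangle|\le C/p_n .$$
So there is $N_0$ such that $\langle w_{N_0},\chi\rangle\ge\frac12$ for all $N>N_0$. As $N\to\infty$, a weak limit point of $w_{N_0}$ is nonzero, and all its samples from index $N_0$ on vanish. Descending $N_0$ further steps gives a nonzero $w$ with the same samples as $0$. ∎

### 4.2 Solutions on the plane

*Proof of Theorem 1.* Take $V\in\mathcal P_p$. Define $U_{n,m}\in L^2_{\rm loc}$ by $U_{0,0}=0$ and
$$U_{n+1,m}-U_{n,m}=f_p[V_{n,m}],\qquad U_{n,m+1}-U_{n,m}=f_q[V_{n,m}].$$
This is consistent because $Z$ in (12) is symmetric in $p$ and $q$. The differences across the two diagonals of a square are the continuous functions $E$ and $Z$. We may therefore put
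$$u_{n,m}=\begin{cases}(U_{n,m}-U_{0,0})(0),&n+m\text{ even},\\ (U_{n,m}-U_{1,0})(0),&n+m\text{ odd}.\end{cases}$$
By (12), $u$ solves (1) and $Z_{n,m}>0$. Formula (2) holds by construction, and $B_p,B_q$ act as the shifts, up to gauge.

Suppose $V=M_kw$ with $0<k\le p$, and let $b_n$ be the samples of $w$ for $p_n\equiv p$. By (9),
$$A_{n,0}=X_n+\frac{p^2-k^2}{X_{n+1}},\qquad X_n=(p+k)e^{b_n}. \tag{17}$$
Choose $k=p$. Then $A_{n,0}=2pe^{b_n}$ and $2\Phi_p(b)=2p(e^b-1-b)$. By Theorem 2, $V\mapsto(A_{n,0})$ is a homeomorphism of $\mathcal P_p$ onto the positive sequences in $2p+\ell^2$, and (3) holds for $m=0$. Applying this to $B_q^mV$ and using (13), we see that $u$ is regular, that all its rows lie in $2p+\ell^2$, and that (3) holds for all $m$.

It remains to show that a regular solution $u^*$ with the same zeroth row is gauge equivalent to $u$. With $c=q^2-p^2>0$ and $Z_n=Z_{n,m}$, equation (1) gives
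$$Z_n=A_{n,m}+\frac c{Z_{n+1}},\qquad Z_{n+1}=A_{n,m+1}+\frac c{Z_n}. \tag{18}$$
Suppose that the $m$-th rows agree, and let $\alpha=\inf_nA_{n,m}>0$. By the first relation, both positive sequences $Z$ and $Z^*$ are bounded, and the product of any two consecutive terms is at least $c+\alpha^2$. Subtracting and iterating once gives
$$|Z_n-Z_n^*|\le\Big(\frac c{c+\alpha^2}\Big)^2|Z_{n+2}-Z_{n+2}^*|.$$
Hence $Z=Z^*$, and the second relation shows that the rows $m+1$ agree. Exchanging the roles of the two relations gives the step downwards.

So all $Z_{n,m}$ agree. By (1) they determine both diagonal differences, and hence $u$ up to gauge. ∎

## 5 Continuum limits

For $V=M_kw$ and $h=k+w$, let $g=g[V]$ be the unique bounded solution of $g'=1-2hg$:
$$g(x)=\int_{-\infty}^x\exp\Big(-2\int_y^xh\Big)dy .$$
This is the diagonal of the Green's function of $-\partial^2+V+k^2$. For bounded $\|w\|$ it is bounded above and below by positive constants. We have
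$$g-\frac1{2k}=-\frac1k(2h+\partial)^{-1}w,\qquad h=\frac{1-g'}{2g}.$$
So on such sets $V\mapsto g-1/(2k)$ is bi-Lipschitz from $H^{-1}$ to $H^1$.

By (8), the bounded function $y=1/X+ag/X^2$ solves $y'=1-2\tilde hy$ and equals $g+(g/X)'$. Therefore
$$\tilde g:=g[B_pV]=\frac1X+\frac{ag}{X^2}=g+\Big(\frac gX\Big)'. \tag{19}$$

### 5.1 Skew limit

Written for the rows, the skew limit of (1) derived in [5] is
$$\partial_tA_n=2p\Big(\frac1{A_{n+1}}-\frac1{A_{n-1}}\Big). \tag{20}$$

**Corollary.** *The map $V\mapsto(A_{n,0})$ conjugates the flow $V_t=4p\,g'$ on $\mathcal P_p$, with $k=p$, to the flow (20) on the positive sequences in $2p+\ell^2$.*

Up to translation and a rescaling of time, the first flow is the $H_\kappa$ flow of [6] with $\kappa=p$. Its expansion in $1/p$ generates the KdV hierarchy.

*Proof.* Here $a=0$, so $\tilde g=1/X$ and $(2h-\partial)\tilde g=1$. Also $(2h-\partial)g=1-2g'$. Since $V_t=(2h-\partial)w_t$, the flow is
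$$w_t=2p(\tilde g-g)=2\big[(2h+\partial)^{-1}-(2h-\partial)^{-1}\big]w.$$
This vector field is Lipschitz on balls and orthogonal to $w$, so the flow is global. It commutes with $B_p$, because $(V+2w')_t=4p\,\tilde g'$.

Along the chain $V_n=B_p^nV$, the function $h_n+h_{n+1}=1/g_{n+1}$ thus has time derivative $2p(g_{n+2}-g_n)$, which is continuous in $t$ with values in $H^1$. At $x=0$ this is (20). Solutions of (20) are unique because its right side is locally Lipschitz in $\ell^2$. ∎

### 5.2 Double limit

Let $p\to\infty$ along a sequence, with $q/p>1$ fixed. Represent the $m$-th row of a solution by the step function
$$\mathcal V^p_m(x)=p\,(A_{n,m}-2p),\qquad n/p\le x<(n+1)/p.$$

**Theorem 3.** *Suppose that zeroth rows in $2p+\ell^2$ are given with $\mathcal V_0^p\to V$ in $H^{-1}(\mathbb R)$. For large $p$ they are positive, and so define elements of $\mathcal S_{p,q}$. For every $L>0$,*
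$$\sup_{|m|\le Lp^3}\big\|\mathcal V_m^p-\tau_{m/q}K_{t_m}V\big\|_{H^{-1}}\to0,\qquad t_m=\frac m{3q}\Big(\frac1{q^2}-\frac1{p^2}\Big). \tag{21}$$

We first compare rows with their potentials, and then Bäcklund transformations with the KdV flow.

#### 5.2.1 Rows and potentials

**Lemma 3.** *We have $\mathcal V_0^p\to V$ in $H^{-1}$ if and only if, for large $p$, the rows come from potentials $V^p\in\mathcal P_p$ with $V^p\to V$ in $H^{-1}$.*

*Proof.* Put $\|F\|_{(k)}=\|(2k-\partial)^{-1}F\|$. This is an equivalent norm on $H^{-1}$, and $\|F\|_{(k)}\le k^{-1/2}\|F\|_{L^1}$. Solving $w=(2k-\partial)^{-1}(V-w^2)$ by contraction gives, for large $k$,
$$\|M_k^{-1}V\|\le2\|V\|_{(k)}\to0\qquad(k\to\infty), \tag{22}$$
uniformly on compact subsets of $H^{-1}$. Fix a large $k$ and put $w=M_k^{-1}V$.

For $w^p\in L^2$, let $\xi^p$ be the step function with values $X_n-p-k$, where $X_n$ is built from $w^p$ as in (17). With $\theta=(p-k)/(p+k)$, that formula says that the row of $M_kw^p$ has the step function
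$$N_p(\xi^p)=\Lambda_p\xi^p+Q_p(\xi^p),\qquad \Lambda_p=p(1-\theta\tau_{1/p}),\quad Q_p(\xi)=\tau_{1/p}\frac{p\theta\,\xi^2}{p+k+\xi}.$$
Step functions of mesh $1/p$ satisfy $\|\xi\|_\infty\le\sqrt p\,\|\xi\|$. By Theorem 2, every $L^2$-bounded family of them therefore arises from some $w^p$ when $p$ is large. So the lemma follows from the next three claims.

*(a) $w^p\to w$ in $L^2$ if and only if $\xi^p\to w$ in $L^2$.*

If either family is bounded, then $\sup|b_n|=O(p^{-1/2})$. Hence $X_n-p-k=pb_n(1+o(1))$ and $2\Phi_p(b_n)=pb_n^2(1+o(1))$, uniformly in $n$. By (14), $\|\xi^p\|=(1+o(1))\|w^p\|$. It remains to show that $w^p-\xi^p\to0$ weakly.

For $\chi\in C_c^\infty(\mathbb R)$ put $\chi_n=\tau_{n/p}\chi$ and $I_n=\int_0^\infty w^p_n\chi_n$. By (4),
$$I_{n+1}-I_n=\int_0^\infty\beta_n'\chi_n+\frac1p\int_0^\infty\big(\phi_p(\beta_n)+\tfrac12\beta_n'\big)\chi_n'+O(p^{-2}).$$
Integrate both terms containing $\beta_n'$ by parts, and use (7) and $|\phi_p(\beta)-p\beta|\le Cp\beta^2$. The result is
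$$I_{n+1}-I_n=-b_n\chi(n/p)+O(p^{-3/2}).$$
Since $I_n=0$ for $n\ge Cp$, summation gives
$$\int_0^\infty w^p\chi=\sum_{n\ge0}b_n\chi(n/p)+o(1)=\int_0^\infty\xi^p\chi+o(1).$$
Reflection gives the same on the negative half-line.

*(b) If step functions $\xi^p$ tend to $w$ in $L^2$, then $N_p(\xi^p)\to V$ in $H^{-1}$.*

The symbol of $\Lambda_p$ has squared modulus
$$\Big(\frac{2kp}{p+k}\Big)^2+4\theta p^2\sin^2\frac\omega{2p}\le4k^2+\omega^2. \tag{23}$$
So the operators $\Lambda_p:L^2\to H^{-1}$ are uniformly bounded and converge strongly to $2k-\partial$. Since $\|\xi^p\|_\infty=o(p)$, we also have $Q_p(\xi^p)\to w^2$ in $L^1$.

*(c) If $\mathcal V_0^p\to V$, then for large $p$ we have $\mathcal V_0^p=N_p(\xi^p)$, with step functions $\xi^p\to w$.*

The operator $\Lambda_p$ is a bijection of the square-integrable step functions. Such a function has at least the fraction $4/\pi^2$ of its squared norm at frequencies $|\omega|\le\pi p$. There the two sides of (23) are comparable when $p\ge2k$. Hence $\|\Lambda_p\xi\|_{(k)}\ge c_0\|\xi\|$ with an absolute constant $c_0>0$.

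On the unit ball of step functions, for $p\ge4$, the map $Q_p:L^2\to L^1$ has an absolute Lipschitz constant $C_0$. We may assume that $k$ was chosen with
$$C_0k^{-1/2}\le c_0/2,\qquad \|V\|_{(k)}<c_0/2,\qquad \|w\|\le1.$$
For large $p$, the map $\xi\mapsto\Lambda_p^{-1}(\mathcal V_0^p-Q_p(\xi))$ is then a contraction of this ball. Let $\xi^p$ be its fixed point, and let $\zeta^p$ be the step function of cell averages of $w$. Then $\zeta^p\to w$, and by (b),
$$\|\xi^p-\zeta^p\|\le\frac2{c_0}\|\mathcal V_0^p-N_p(\zeta^p)\|_{(k)}\to0. \qquad ∎$$

#### 5.2.2 Many steps

**Lemma 4.** *Let $\mathcal C\subset\mathcal P_k$ be compact and $L>0$. As $p\to\infty$,*
$$\big\|B_p^nB_q^mV-\tau_{n/p+m/q}\,K_{n/(3p^3)+m/(3q^3)}V\big\|_{H^{-1}}\to0,$$
*uniformly for $V\in\mathcal C$, $q\ge p$ and $|n|p^{-3}+|m|q^{-3}\le L$.*

*Proof.* Put $\varepsilon(\kappa)=\sup_{V\in\mathcal C}\|M_\kappa^{-1}V\|$, which tends to zero by (22). Define
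$$\mathcal O=\{V\in\mathcal P_k:\ \|M_\kappa^{-1}V\|\le\varepsilon(\kappa)\text{ for all }\kappa\ge k\}.$$
This set is invariant under $\tau_y$ and $K_t$, and by (13) under $B_p^{\pm1}$. All estimates below are uniform on $\mathcal O$.

For $V\in\mathcal O$, large $\kappa$ and $r=M_\kappa^{-1}V$,
$$\|V-2\kappa r\|_{H^{-1}}=\|r^2-r'\|_{H^{-1}}\le C\varepsilon(\kappa). \tag{24}$$
Taking $\kappa=1/|y|$ gives $\|\tau_yV-V\|_{H^{-1}}\le C\varepsilon(1/|y|)$ for small $y$. The same bound then holds for $\|\tau_yg-g\|_{H^1}$. So mollifications of $g$ converge to $g$ in $H^1$, uniformly on $\mathcal O$. Since $V\mapsto g$ is bi-Lipschitz, it follows that, uniformly for $V_1,V_2\in\mathcal O$,
$$\|g[V_1]-g[V_2]\|_{H^{-3}}\to0\quad\Longrightarrow\quad\|V_1-V_2\|_{H^{-1}}\to0. \tag{25}$$

*One KdV step.* For Schwartz solutions of KdV we have the classical identities (see [6])
$$g_t=k^2g'+\tfrac12(V'g-Vg'),\qquad g'''=2(Vg)'+2Vg'+4k^2g'.$$
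Together they give
$$g_t=3F(V),\qquad F(V):=\big(k^2g+\tfrac12Vg-\tfrac16g''\big)'.$$
The map $F$ is Lipschitz into $H^{-2}$ on sets where $\|w\|$ is bounded. So the integrated form of this equation extends to $\mathcal O$ by density.

In particular $g[K_sV]-g[V]=O(s)$ in $H^{-3}$. By (25), $K_sV\to V$ uniformly as $s\to0$. Hence
$$g[K_sV]=g+3sF(V)+o(s)\quad\text{in }H^{-3}. \tag{26}$$

*One Bäcklund step.* By (9), $ag/X=(f_p-h)g=f_pg+\frac12(g'-1)$. With $r=M_p^{-1}V$, equation (19) becomes
$$(p^2-k^2)(\tilde g-g)=\big(pg+rg+\tfrac12g'\big)'.$$
Using (24) with $\kappa=p$, we obtain in $H^{-3}$
$$\tilde g=g+\frac{g'}p+\frac{g''}{2p^2}+\frac{(k^2g+\frac12Vg)'}{p^3}+o(p^{-3})=\tau_{1/p}\big(g+p^{-3}F(V)\big)+o(p^{-3}). \tag{27}$$
The last equality is Taylor's formula, since $g''''$ is bounded in $H^{-3}$.

*Summation.* Put $\Delta_p=\tau_{-1/p}B_pK_{-1/(3p^3)}$, a bijection of $\mathcal O$. Comparing (26) and (27) gives
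$$\|g[\Delta_p^{\pm1}V]-g[V]\|_{H^{-3}}=o(p^{-3}).$$
Summing over the steps and using (25), we get $\Delta_p^n\Delta_q^mW-W\to0$ in $H^{-1}$, uniformly for $W\in\mathcal O$. Take $W=\tau_{n/p+m/q}K_{n/(3p^3)+m/(3q^3)}V$. All the maps commute, so $\Delta_p^n\Delta_q^mW=B_p^nB_q^mV$. ∎

#### 5.2.3 Convergence and sharpness

*Proof of Theorem 3.* By Lemma 3, the zeroth rows come from potentials $V^p\to V$, and so are positive. It suffices to prove convergence along subsequences with $m=m(p)$, $|m|\le Lp^3$ and $t_m\to t$.

Choose integers $n$ with $|n/p+m/q|\le1/p$. Then $n/(3p^3)+m/(3q^3)\to t$. Apply Lemma 4 to the compact set formed by $V$ and the $V^p$ with $p$ large. Together with the joint continuity of $K$, it gives $B_p^nB_q^mV^p\to K_tV$.

By Theorem 1, the zeroth row of $B_p^nB_q^mV^p$ has the step function $\tau_{n/p}\mathcal V_m^p$. Lemma 3 now gives $\tau_{n/p}\mathcal V^p_m\to K_tV$. Since $n/p+m/q\to0$, this proves (21). ∎

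**Sharpness.** Let $s<-1$. Suppose that to each $V\in H^s$ one could assign a curve $\mathsf V\in C(\mathbb R;H^s)$ such that (21) holds in $H^s$, with $\mathsf V(t)$ in place of $K_tV$, whenever positive rows converge to $V$ in $H^s$. By Lemma 3 and density, every $V\in H^s$ is such a limit. By Theorem 3, the assignment extends the KdV flow.

It would also be continuous. Given $V_j\to V$, choose $p_j$ so large that some regular solution starts within $1/j$ of $V_j$ and follows $\mathsf V_j$ within $1/j$ for $|m|\le jp_j^3$. Choose it also so that $\mathsf V_j$ varies by less than $1/j$ between consecutive times $t_m$ in this range. By assumption these solutions converge to $\mathsf V$, so $\mathsf V_j\to\mathsf V$ locally uniformly.

This contradicts Molinet's theorem [7] that the KdV solution map has no continuous extension to $H^s(\mathbb R)$ for $s<-1$.

## 6 Summary

Evaluating the Bäcklund lattice of a potential at a single point loses no information, and it produces every regular finite-energy solution of lpKdV. Square summability on the lattice corresponds to $H^{-1}$, and regularity corresponds to the spectral bound $-p^2$. Along a general path, divergence of $\sum1/p_n$ in both directions is necessary and sufficient for the data to determine the potential.

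Under this correspondence the skew limit is the generating flow of the KdV hierarchy, and the double limit converges at the optimal Sobolev regularity. The results concern real solutions on the infinite lattice. Singular and periodic solutions are not covered.
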